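\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathscr{E}}

\title[Bubbling of large mass monopoles]
{A short proof of the bubbling theorem for large mass monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

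\begin{document}

\begin{abstract}
Fadel and Oliveira proved that $\SU(2)$ monopoles of fixed charge and
unbounded mass on an asymptotically conical $3$-manifold concentrate exactly
at the limit points of their Higgs zeros, and that the energy at each such
point is carried by a finite cluster of mass one Euclidean monopoles. We give
a short proof of the full theorem. We extract bubbles on the whole manifold at
once, including those which leave through the end. By Stokes' theorem their
charges add up to the total charge, so they use up all the energy. No
$\varepsilon$-regularity theorem, Green function, exponential decay estimate
or Liouville theorem is needed. We also give a short proof of the companion
theorem on Yang--Mills--Higgs critical points.
\end{abstract}

\maketitle
\tableofcontents

%===============================================================================
\section{Introduction}\label{sec:intro}

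Throughout, $(X^3,g)$ is a connected oriented Riemannian $3$-manifold which is
asymptotically conical (AC) with one end, and $E\to X$ is a bundle with
compact structure group $G$. Norms on the adjoint bundle $\mathfrak g_E$ come
from a fixed invariant inner product on $\mathfrak g$, taken to be
$\langle a,b\rangle=-2\operatorname{tr}(ab)$ when $G=\SU(2)$. A connection $A$
and a Higgs field $\Phi\in\Gamma(\mathfrak g_E)$ have energy density and energy
\[
 e(A,\Phi):=\tfrac12\bigl(\abs{F_A}^2+\abs{\dd_A\Phi}^2\bigr),
 \qquad
 \En_U(A,\Phi):=\int_U e(A,\Phi)\,\vol_g .
\]
A \emph{Yang--Mills--Higgs (YMH) critical point} is a smooth finite energy
solution of
\begin{equation}\label{eq:ymh}
 \dd_A^*F_A=[\dd_A\Phi,\Phi],\qquad \dd_A^*\dd_A\Phi=0 .
\end{equation}
By a \emph{monopole} we always mean a smooth finite energy solution, with
$G=\SU(2)$, of the Bogomolny equation $*F_A=\dd_A\Phi$. Monopoles satisfy
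\eqref{eq:ymh}.

For a YMH critical point, $\abs\Phi$ tends uniformly at infinity to a constant
$m\geqslant0$, the \emph{mass} \cite[Theorem~1.1 and Corollary~4.5]{Fad23}.
The \emph{charge} of a monopole of mass $m>0$ is
$k:=(4\pi m)^{-1}\int_X\langle F_A\wedge\dd_A\Phi\rangle$, so that
\begin{equation}\label{eq:energy}
 \En_X(A,\Phi)=4\pi mk .
\end{equation}
It is an integer, the degree of $\Phi/\abs\Phi$ at infinity; see
Lemma~\ref{lem:charge}.

To a sequence $(A_i,\Phi_i)$ of YMH critical points with masses
$m_i\to\infty$ we attach the measures
\[
 \mu_i:=m_i^{-1}e(A_i,\Phi_i)\,\vol_g
\]
and, for a fixed small $\rho_0>0$, the function
\[
 \Theta(x):=\inf_{0<r\leqslant\rho_0}\ \liminf_{i\to\infty}\mu_i(B_r(x)).
\]
The \emph{blow-up set} and the \emph{zero set} of the sequence are
\[
 S:=\{x\in X:\Theta(x)>0\},
 \qquad
 Z:=\bigcap_{n\geqslant1}\overline{\bigcup_{i\geqslant n}\Phi_i^{-1}(0)} .
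\]
Given points $p_i\in X$, identify $T_{p_i}X$ with $\R^3$ by oriented
orthonormal frames and put $s_i(z):=\exp_{p_i}(z/m_i)$. A pair $(a,\phi)$ on
$\R^3$ is a \emph{bubble with centres $p_i$} if, in suitable trivializations,
\[
 s_i^*(A_i,m_i^{-1}\Phi_i)\longrightarrow(a,\phi)
 \quad\text{in }C^\infty_{\mathrm{loc}}(\R^3).
\]

Our purpose is to give a short proof of the following theorem of Fadel and
Oliveira, in the corrected and expanded form found in version~5 of \cite{FO}.
We write $\mathcal H^0$ for the counting measure.

\begin{theorem}[{\cite[Theorem~1.1]{FO}}]\label{thm:monopoles}
Let $(A_i,\Phi_i)$ be monopoles on $X$ of fixed charge $k>0$, with
$\limsup_i m_i=\infty$. There is a subsequence along which $m_i\to\infty$ and
$\mu_i$ converges weakly to a Radon measure $\mu$, and for which the following
hold.
\begin{enumerate}
\item[(a)] Over each $x\in S$ there are $N_x\geqslant1$ bubbles
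$(A_{x,\beta},\Phi_{x,\beta})$, $1\leqslant\beta\leqslant N_x$, which are mass
one Euclidean monopoles of charges $q_{x,\beta}\geqslant1$. Their centres
$p_{i,x,\beta}$ are zeros of $\Phi_i$, converge to $x$, and satisfy
$m_i\,d(p_{i,x,\beta},p_{i,x,\gamma})\to\infty$ for $\beta\neq\gamma$. With
$K_x:=\sum_\beta q_{x,\beta}$, one has $N_x\leqslant K_x\leqslant k$ and
\[
 \mu(\{x\})=4\pi K_x
 =\sum_{\beta=1}^{N_x}\En_{\R^3}(A_{x,\beta},\Phi_{x,\beta}).
\]
Whenever $\overline{B_{2r}(x)}\cap S=\{x\}$,
\begin{equation}\label{eq:no-loss}
 \lim_{R\to\infty}\limsup_{i\to\infty}
 \mu_i\Bigl(B_r(x)\setminus
 \bigcup_{\beta=1}^{N_x}B_{R/m_i}(p_{i,x,\beta})\Bigr)=0 .
\end{equation}
\item[(b)] $S=\{x\in X:\Theta(x)\geqslant4\pi\}=Z$.
\item[(c)] $S$ is finite. If it is not empty, then
$\mathcal H^0(S)\leqslant k/\min_{x\in S}K_x\leqslant k$.
\item[(d)] The limit measure has support $S$. More precisely,
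\[
 \mu=4\pi\sum_{x\in S}K_x\delta_x,
 \qquad
 \sum_{x\in S}N_x\leqslant\sum_{x\in S}K_x\leqslant k .
\]
The last inequality is an equality exactly when the family $(\mu_i)$ is tight.
\end{enumerate}
\end{theorem}

On $\R^3$ one can scale the mass to one, and the splitting of a sequence of
charge $k$ monopoles into receding monopoles whose charges add up to $k$ is
classical. It is due to Atiyah and Hitchin \cite[Proposition~3.8]{AH}, who
build on estimates of Taubes \cite{Tau}. For the functional with a Higgs
potential, Cheng, Fadel and Lara \cite{CFL} prove an energy identity by
estimating the necks between bubbles. Parise, Pigati and Stern \cite{PPS}
prove the integrality of large mass limits of the charge density, as part of a
$\Gamma$-convergence theorem which also covers higher dimensions.

The only earlier proof of Theorem~\ref{thm:monopoles} that we know is the one
in \cite{FO}; the sequel \cite{Fad26} takes the theorem as input. That proof
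begins by determining $\mu$. An $\varepsilon$-regularity theorem, the Green
representation of $m_i^2-\abs{\Phi_i}^2$, and exponential decay of the
components transverse to $\Phi_i$ show that $\mu=\abs h^2\vol_g$ off a finite
set, for a harmonic $1$-form $h$. Removal of singularities and a Liouville
theorem give $h=0$. A flux computation then shows that each atom of $\mu$ is
$4\pi$ times a local degree \cite[Proposition~8.2]{FO}. Finally, bubbles
centred at Higgs zeros are extracted until this degree is exhausted
\cite[Proposition~8.3]{FO}.

We borrow that last step, but carry it out first and, as in the Euclidean
statement, on the whole manifold. On a small ball, the relation between energy
and degree holds only in the limit, and the analysis just described serves to
establish it. On all of $X$ it holds exactly for every $i$, by
\eqref{eq:energy}. To use this we must also follow the bubbles that leave
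through the end, which bounded geometry allows. The bubbles then have total
charge $k$, hence total energy $4\pi k=\mu_i(X)$. Nothing is left for necks or
for a diffuse part of $\mu$, so no estimate away from the bubbles is required.

The compactness statement behind this argument also gives the second theorem
of \cite{FO}.

\begin{theorem}[{cf.\ \cite[Theorem~1.2]{FO}}]\label{thm:ymh}
Let $G$ be compact, and let $(A_i,\Phi_i)$ be YMH critical points on $X$ with
$\limsup_i m_i=\infty$ and $\En_X(A_i,\Phi_i)\leqslant Cm_i$. Pass to a
subsequence along which $m_i\uparrow\infty$ and $\mu_i$ converges weakly. Then:
\begin{enumerate}
\item[(a')] If $G=\SU(2)$ or $\SO(3)$ and $x\in S$, a further subsequence has
a bubble with centres $p_i\to x$ which is a Euclidean YMH critical point of
mass one and positive energy.
\item[(b')] $Z\subset S$.
\item[(c')] The sets $S_j:=\{\Theta\geqslant j^{-1}\}$, whose union is $S$,
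satisfy $\mathcal H^0(S_j)\leqslant jC$. Hence $S$ and $Z$ are countable.
\end{enumerate}
\end{theorem}

In \cite{FO} the bubble in (a') is found at some scale $t_i$ comparable to
$m_i^{-1}$. The statement above says that $t_i=m_i^{-1}$ works.

Apart from the existence of the mass, which is needed to state the theorems,
we quote only the Sobolev inequality on $X$, Uhlenbeck's local gauge theorem,
linear elliptic estimates and, for (a'), the Weitzenb\"ock formula. No result
of \cite{FO} is used. Section~\ref{sec:prelim} states the background and
reproves two known facts about a single solution.
Section~\ref{sec:compactness} shows that bubbles exist at arbitrary centres
and have mass one. Section~\ref{sec:bubbling} contains the counting argument,
from which Theorem~\ref{thm:monopoles} is read off in
Section~\ref{sec:measures}. Theorem~\ref{thm:ymh} is proved in
Section~\ref{sec:ymh}.

%===============================================================================
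\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Conventions.}
We use $\Delta=\dd^*\dd$ on functions, and $B_R$ is the ball of radius $R$
about $0\in\R^3$. Weak convergence of measures is tested against $C^0_c(X)$.
The letter $c$ and the symbol $\lesssim$ refer to constants depending only on
$(X,g)$ and on $G$ with its inner product.

\begin{definition}
A complete manifold $(X^3,g)$ is \emph{AC with one end} if the complement of a
compact set is identified with $(1,\infty)_r\times\Sigma$, for a closed
connected surface $(\Sigma,g_\Sigma)$, in such a way that
$\abs{\nabla^j(g-g_C)}=O(r^{\nu-j})$ for some $\nu<0$ and all $j\geqslant0$.
Here $g_C=\dd r^2+r^2g_\Sigma$ is used for norms and derivatives.
\end{definition}

Let $\rho$ be a smooth function equal to $r$ where $r\geqslant2$ and smaller
than $2$ elsewhere. For $L\geqslant2$ we orient $\Sigma_L:=\{\rho=L\}$ as the
boundary of the compact set $\{\rho\leqslant L\}$. Euclidean space is AC, so
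this section applies to it as well.

An AC manifold has bounded geometry: there is $\rho_0>0$, smaller than the
injectivity radius, such that in normal coordinates on $B_{\rho_0}(p)$ the
coefficients of $g$ are bounded in each $C^j$, uniformly in $p$. It also
satisfies the Sobolev inequality
\begin{equation}\label{eq:sobolev}
 \norm f_{L^6(X)}\leqslant c_S\norm{\dd f}_{L^2(X)}
\end{equation}
for compactly supported Lipschitz functions $f$; see \cite[Theorem~2.6]{vC} or
\cite[Theorem~2.6]{Fad23}. From gauge theory we need the following local
result.

\begin{theorem}[{Uhlenbeck \cite[Theorem~1.3]{Uhl}, with $n=3$, $p=2$}]
\label{thm:uhlenbeck}
There are $\kappa,c>0$ such that a smooth $G$-connection on the closed
Euclidean unit ball with $\norm F_{L^2}^2\leqslant\kappa$ is gauge equivalent
to a connection $\dd+a$, smooth in the interior, with $\dd^*a=0$ and
$\norm a_{W^{1,2}}\leqslant c\norm F_{L^2}$.
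\end{theorem}

The next two lemmas are known. See \cite{JT,Gro} for $\R^3$ and \cite{Fad23}
for AC manifolds. We include their short proofs.

\begin{lemma}\label{lem:L6}
A YMH critical point of mass $m$ satisfies $\abs\Phi\leqslant m$ and
\[
 \norm{m-\abs\Phi}_{L^6(X)}\leqslant c_S\norm{\dd_A\Phi}_{L^2(X)} .
\]
\end{lemma}

\begin{proof}
Since $\Delta\abs\Phi^2=-2\abs{\dd_A\Phi}^2\leqslant0$, the first claim is the
maximum principle. For $\delta>0$, the function $(m-\abs\Phi-\delta)_+$ has
compact support, and its differential is bounded by $\abs{\dd_A\Phi}$ by
Kato's inequality. Apply \eqref{eq:sobolev} and let $\delta\to0$.
\end{proof}

Now let $G=\SU(2)$. With our inner product, $\mathfrak{su}(2)$ is $\R^3$ with
the cross product. Where $\Phi\neq0$, put $\Psi:=\Phi/\abs\Phi$ and define
't~Hooft's $2$-form \cite{tH} by
\[
 \omega(v,w):=\bigl\langle\Psi,\ F_A(v,w)-[\dd_A\Psi(v),\dd_A\Psi(w)]\bigr\rangle .
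\]
It is gauge invariant, does not involve $g$, and is unchanged when $\Phi$ is
multiplied by a positive constant. An $\SU(2)$-bundle over a $3$-manifold is
trivial. Expanding $F_A$ and $\dd_A\Psi=\dd\Psi+[A,\Psi]$ in a trivialization
gives the identity of \cite{AFG},
\[
 \omega=\dd\langle\Psi,A\rangle-\Psi^*\sigma ,
\]
where $\sigma_\psi(\xi,\eta)=\langle\psi,[\xi,\eta]\rangle$ is the area form
of the unit sphere. Hence $\omega$ is closed, and its integral over a closed
oriented surface is $4\pi$ times an integer, namely the degree of $\Psi$ when
the sphere is oriented by $-\sigma$.

\begin{lemma}\label{lem:charge}
Let $(A,\Phi)$ be a monopole of mass $m>0$ and charge $k$. If $L\geqslant2$
and $\Phi$ has no zeros in $\{\rho\geqslant L\}$, then
$\int_{\Sigma_L}\omega=4\pi k$. In particular, $k$ is an integer.
\end{lemma}

\begin{proof}
As $\omega$ is closed, $I:=\int_{\Sigma_L}\omega$ does not change when $L$
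increases. Let $\chi_L:=\chi(\rho/L)$, where $\chi$ is smooth, equal to $1$ on
$(-\infty,1]$ and to $0$ on $[2,\infty)$. Then
$\abs{\dd\chi_L}\lesssim L^{-1}$ and $\norm{\dd\chi_L}_{L^3}\lesssim1$. The
Bianchi identity and Stokes' theorem give
\[
 \int_X\chi_L\langle F_A\wedge\dd_A\Phi\rangle-mI
 =-\int_X\dd\chi_L\wedge\bigl(\langle\Phi,F_A\rangle-m\omega\bigr).
\]
For large $L$ we have $\abs\Phi\geqslant m/2$ on $\{\rho\geqslant L\}$, and
there
\[
 \abs{\langle\Phi,F_A\rangle-m\omega}
 \lesssim(m-\abs\Phi)\abs{F_A}+m^{-1}\abs{\dd_A\Phi}^2 .
\]
By H\"older's inequality, the last integral is therefore bounded by a constant
times
\[
 \norm{m-\abs\Phi}_{L^6(X)}\norm{F_A}_{L^2(\{\rho\geqslant L\})}
 +(mL)^{-1}\norm{\dd_A\Phi}_{L^2(X)}^2 .
\]
This tends to zero as $L\to\infty$, by Lemma~\ref{lem:L6}. Thus $4\pi mk=mI$.
\end{proof}

%===============================================================================
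\section{Compactness at the mass scale}\label{sec:compactness}

In dimension three an $L^2$ bound on curvature is subcritical, so Uhlenbeck's
theorem applies on balls of a fixed radius without any smallness of the
energy. The only further point is that the limit keeps its mass, and this
follows from the scale invariance of Lemma~\ref{lem:L6}.

\begin{proposition}\label{prop:compactness}
Let $(A_i,\Phi_i)$ be YMH critical points with $m_i\to\infty$ and
$\mu_i(X)\leqslant C$. Let $p_i\in X$ be any points, possibly leaving every
compact set. Then a subsequence has a bubble $(a,\phi)$ with centres $p_i$.
Every such bubble is a Euclidean YMH critical point of mass one, it is a
monopole if the $(A_i,\Phi_i)$ are monopoles, and
\begin{equation}\label{eq:ball-energy}
 \lim_{i\to\infty}\mu_i\bigl(B_{R/m_i}(p_i)\bigr)=\En_{B_R}(a,\phi)
 \qquad\text{for every }R>0 .
\end{equation}
If $\Phi_i(p_i)=0$ for all $i$, the bubble has positive energy.
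\end{proposition}

\begin{proof}
By bounded geometry, $g_i:=m_i^2s_i^*g$ converges to the Euclidean metric in
$C^\infty_{\mathrm{loc}}(\R^3)$. The pair
$(a_i,\phi_i):=s_i^*(A_i,m_i^{-1}\Phi_i)$ solves \eqref{eq:ymh} for $g_i$, and
it solves the Bogomolny equation if $(A_i,\Phi_i)$ does. It has
$\abs{\phi_i}\leqslant1$, and its $g_i$-energy on $B_R$ equals
$\mu_i(B_{R/m_i}(p_i))\leqslant C$.

\smallskip
\emph{Step 1: bounds.}
Fix $R$. For large $i$, the squared Euclidean $L^2$ norms of $F_{a_i}$ and
$\dd_{a_i}\phi_i$ on $B_{R+1}$ are at most $4C$. Choose $r\in(0,1)$ with
$4Cr\leqslant\kappa$. Dilating a ball of radius $r$ to unit size multiplies
$\norm F_{L^2}^2$ by $r$, so Theorem~\ref{thm:uhlenbeck} applies on $B_r(z)$
for every $z\in B_R$. In the resulting gauge $u:=(a_i,\phi_i)$ is uniformly
bounded in $W^{1,2}(B_r(z))$, since
$\dd\phi_i=\dd_{a_i}\phi_i-[a_i,\phi_i]$. After adding the Euclidean identity
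$\dd\dd^*a_i=0$ to the first equation, \eqref{eq:ymh} takes the form
\[
 L_iu=\{u,\nabla u\}+\{u,u\}+\{u,u,u\}.
\]
Here $L_i$ is a linear second order operator whose coefficients converge
smoothly to those of the Euclidean Laplacian. The braces are multilinear
expressions with coefficients bounded in every $C^j$.

We apply interior elliptic estimates, shrinking the ball slightly each time.
Since $W^{1,2}\subset L^6$, the right-hand side is bounded in $L^{3/2}$, so $u$
is bounded in $W^{2,3/2}\subset W^{1,3}$. The right-hand side is then bounded
in $L^2$, and $u$ in $W^{2,2}$. For $j\geqslant2$, a bound on $u$ in $W^{j,2}$
bounds the right-hand side in $W^{j-1,2}$, and hence $u$ in $W^{j+1,2}$. This
yields the gauge invariant estimates
\begin{equation}\label{eq:bounds}
 \limsup_{i\to\infty}\ \sup_{B_R}
 \bigl(\lvert\nabla_{a_i}^jF_{a_i}\rvert+\lvert\nabla_{a_i}^j\phi_i\rvert\bigr)
 \leqslant C_j\qquad(j\geqslant0),
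\end{equation}
with $C_j$ independent of $R$.

\smallskip
\emph{Step 2: convergence.}
Pass to the radial gauge about the origin, in which
$a_i(z)=\int_0^1t\,\iota_zF_{a_i}(tz)\,\dd t$. By this formula, a $C^j(B_R)$
bound on $F_{a_i}$ gives one on $a_i$. Together with \eqref{eq:bounds}, that
gives a $C^{j+1}(B_R)$ bound on $F_{a_i}$ and $\phi_i$. By induction and
Arzel\`a--Ascoli, a subsequence converges in $C^\infty_{\mathrm{loc}}(\R^3)$.
Any smooth limit $(a,\phi)$ solves the corresponding Euclidean equations and
satisfies \eqref{eq:ball-energy}, so its energy is at most $C$.

\smallskip
\emph{Step 3: the mass.}
Lemma~\ref{lem:L6} and $\norm{\dd_{A_i}\Phi_i}_{L^2}^2\leqslant2Cm_i$ give
\[
 \int_{B_R}(1-\abs{\phi_i})^6\,\vol_{g_i}
 \leqslant m_i^{-3}\norm{m_i-\abs{\Phi_i}}_{L^6(X)}^6
 \leqslant c_S^6(2C)^3 .
\]
So $1-\abs\phi\in L^6(\R^3)$. This function is globally Lipschitz by
\eqref{eq:bounds} with $j=1$, and therefore tends to zero at infinity. Thus
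the mass is one. If $\Phi_i(p_i)=0$, then $\phi(0)=0$, so $\abs\phi$ is not
constant and $\dd_a\phi\not\equiv0$.
\end{proof}

%===============================================================================
\section{Bubbling}\label{sec:bubbling}

\begin{proposition}[Global bubble decomposition]\label{prop:global}
Let $(A_i,\Phi_i)$ be monopoles of charge $k>0$ with $m_i\to\infty$. Along a
subsequence there are bubbles $(a_\beta,\phi_\beta)$,
$1\leqslant\beta\leqslant n$, whose centres satisfy
\begin{equation}\label{eq:separated}
 \Phi_i(p_{i,\beta})=0,
 \qquad
 m_i\,d(p_{i,\beta},p_{i,\gamma})\longrightarrow\infty\quad(\beta\neq\gamma).
\end{equation}
They are mass one monopoles of charges $q_\beta\geqslant1$. With
$U_i(R):=\bigcup_\beta B_{R/m_i}(p_{i,\beta})$, they satisfy:
\begin{enumerate}
\item[(i)] there is $R_0$ such that $\Phi_i^{-1}(0)\subset U_i(R_0)$ for all $i$;
\item[(ii)] $q_1+\dots+q_n=k$;
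\item[(iii)] $\lim_{R\to\infty}\lim_{i\to\infty}\mu_i(X\setminus U_i(R))=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider any subsequence, together with any $n$ bubbles along it whose centres
satisfy \eqref{eq:separated}. By Proposition~\ref{prop:compactness}, each
bubble is a mass one monopole of positive energy. By \eqref{eq:energy} and
Lemma~\ref{lem:charge} on $\R^3$, this energy is $4\pi q_\beta$ for an integer
$q_\beta\geqslant1$. For fixed $R$ and large $i$, the balls forming $U_i(R)$
have disjoint closures. Since $\mu_i(X)=4\pi k$, \eqref{eq:ball-energy} gives
\begin{equation}\label{eq:defect}
 0\leqslant\lim_{R\to\infty}\lim_{i\to\infty}\mu_i\bigl(X\setminus U_i(R)\bigr)
 =4\pi\Bigl(k-\sum_{\beta=1}^nq_\beta\Bigr).
\end{equation}
In particular $n\leqslant k$, so we may choose the subsequence and the bubbles
with $n$ as large as possible. Each $\Phi_i$ has a zero, since otherwise
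Lemma~\ref{lem:charge} and Stokes' theorem would give $k=0$. Hence
$n\geqslant1$, by Proposition~\ref{prop:compactness}.

Suppose that (i) fails. Each set $\Phi_i^{-1}(0)$ is compact, so along a
subsequence there are zeros $p_{i,n+1}$ with
$m_i\,d(p_{i,n+1},p_{i,\beta})\to\infty$ for all $\beta\leqslant n$. By
Proposition~\ref{prop:compactness}, a further subsequence has a bubble with
these centres. This contradicts the maximality of $n$, and proves (i).

Now fix $R\geqslant\max\{R_0,2\}$ so large that no $\phi_\beta$ vanishes
outside $B_R$. By (i), the 't~Hooft form $\omega_i$ of $(A_i,\Phi_i)$ is
defined and closed on $X\setminus U_i(R)$. For large $i$, apply Stokes' theorem
on $\{\rho\leqslant L\}\setminus U_i(R)$, with $L=L(i)$ so large that
$\overline{U_i(R)}\subset\{\rho<L\}$. By Lemma~\ref{lem:charge} on $X$,
\[
 4\pi k=\int_{\Sigma_L}\omega_i
 =\sum_{\beta=1}^n\int_{\partial B_{R/m_i}(p_{i,\beta})}\omega_i .
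\]
After rescaling about $p_{i,\beta}$, the forms $\omega_i$ converge uniformly
on $\partial B_R$ to the 't~Hooft form of $(a_\beta,\phi_\beta)$. By
Lemma~\ref{lem:charge} on $\R^3$, the $\beta$-th term therefore tends to
$4\pi q_\beta$. This proves (ii), and (iii) follows from \eqref{eq:defect}.
\end{proof}

%===============================================================================
\section{Convergence as measures}\label{sec:measures}

Whenever $\mu_i\wto\mu$, one has
$\mu(B_r(x))\leqslant\liminf_i\mu_i(B_r(x))\leqslant\mu(\overline{B_r(x)})$.
Letting $r\to0$ gives
\begin{equation}\label{eq:theta}
 \Theta(x)=\mu(\{x\})\qquad\text{for all }x\in X .
\end{equation}
So $S$ is the set of atoms of $\mu$.

\begin{proof}[Proof of Theorem~\ref{thm:monopoles}]
Pass to a subsequence with $m_i\to\infty$ and apply
Proposition~\ref{prop:global}. After one more extraction, each sequence of
centres $(p_{i,\beta})_i$ either converges in $X$ or eventually leaves every
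compact set. Let $T$ be the finite, possibly empty, set of limits. For
$x\in T$ put
\[
 I_x:=\{\beta:p_{i,\beta}\to x\},
 \qquad N_x:=\#I_x,
 \qquad K_x:=\sum_{\beta\in I_x}q_\beta .
\]
Then $1\leqslant N_x\leqslant K_x$, and $\sum_{x\in T}K_x\leqslant k$ by (ii).

\smallskip
\emph{The limit measure.}
Let $f\in C^0_c(X)$. For fixed $R$, its oscillation on
$B_{R/m_i}(p_{i,\beta})$ tends to zero. Split the integral of $f$ over these
balls and their complement, and let first $i\to\infty$ and then $R\to\infty$.
By \eqref{eq:ball-energy} and (iii),
\[
 \int_Xf\,\dd\mu_i-4\pi\sum_{\beta=1}^nq_\beta f(p_{i,\beta})\longrightarrow0 .
\]
Hence $\mu_i\wto\mu:=4\pi\sum_{x\in T}K_x\delta_x$.

\smallskip
\emph{Parts (b) and (c).}
By \eqref{eq:theta}, $S=\{\Theta\geqslant4\pi\}=T$. The centres are zeros, so
$T\subset Z$. By (i), every zero of $\Phi_i$ lies within $R_0/m_i$ of a
centre, so $Z\subset T$. This is (b). Part (c) follows from
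$\sum_{x\in S}K_x\leqslant k$ and $K_x\geqslant1$.

\smallskip
\emph{Part (a).}
Over $x\in S$ take the bubbles indexed by $I_x$. Their energies add up to
$4\pi K_x=\mu(\{x\})$, so only \eqref{eq:no-loss} remains. Suppose
$\overline{B_{2r}(x)}\cap S=\{x\}$ and fix $R$. For large $i$, the balls
$B_{R/m_i}(p_{i,\beta})$ with $\beta\notin I_x$ miss $B_r(x)$. The set in
\eqref{eq:no-loss} is then contained in $X\setminus U_i(R)$, and (iii) applies.

\smallskip
\emph{Part (d).}
Only the tightness criterion remains. By (ii), $\sum_{x\in S}K_x=k$ exactly
when all the sequences of centres converge. Suppose they do, and let
$\delta>0$. By (iii) there is $R$ with $\mu_i(X\setminus U_i(R))<\delta$ for
all but finitely many $i$, and the sets $U_i(R)$ lie in one compact set. The
remaining $\mu_i$ are finitely many finite measures, so the family is tight.
If instead some sequence of centres leaves every compact set, then
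\eqref{eq:ball-energy} gives $\liminf_i\mu_i(X\setminus K)\geqslant4\pi$ for
every compact $K$, and the family is not tight.
\end{proof}

\begin{remark}
In \cite{FO,Fad26} the deficit $k-\sum_{x\in S}K_x$ is shown to measure the
energy and charge lost through the end. Proposition~\ref{prop:global} adds
that this loss is also carried by finitely many mass one Euclidean monopoles.
\end{remark}

%===============================================================================
\section{Yang--Mills--Higgs critical points}\label{sec:ymh}

For general critical points the energy is not a degree, and we need another
way to find the centres of a bubble. We use the fact that in rank one the
cubic terms of the Bochner formula can be absorbed where the Higgs field is
large. This comes from \cite[Lemma~4.8]{Fad23}. In
\cite[Proposition~2.2]{Fad26} it is combined with the mean value inequality to
bound the energy density of monopoles away from $S$. We use the same
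combination in the contrapositive.

\begin{lemma}\label{lem:bochner}
Let $G=\SU(2)$ or $\SO(3)$. There are $c_0,c>0$ such that the energy density
$e$ of any solution of \eqref{eq:ymh} satisfies $\Delta e\leqslant ce$ at
every point where $\sqrt e<c_0\abs\Phi^2$.
\end{lemma}

\begin{proof}
Write $F=F_A$ and $D=\dd_A\Phi$. Then $\dd_AF=0$, $\dd_A^*F=[D,\Phi]$,
$\dd_AD=[F,\Phi]$ and $\dd_A^*D=0$. For $\eta\in\{F,D\}$, the Weitzenb\"ock
formula \cite[Theorems~3.2 and~3.10]{BL} gives
\[
 \nabla_A^*\nabla_A\eta=[[\eta,\Phi],\Phi]+\mathcal R\eta+Q_\eta .
\]
Here $\mathcal R$ is linear in the Riemann tensor, and the components of
$Q_\eta$ in an orthonormal frame are universal linear combinations of brackets
of two components of $F$ and $D$. Pairing with $\eta$ and summing, we get
\[
 \Delta e\leqslant ce-\abs{[F,\Phi]}^2-\abs{[D,\Phi]}^2
 +c\sum\abs{\langle[\xi_1,\xi_2],\xi_3\rangle},
\]
where the $\xi_l$ run over the components of $F$ and $D$.

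At a point where $\Phi\neq0$, let $\tau^2:=|F^\perp|^2+|D^\perp|^2$, with
$\perp$ denoting the part orthogonal to $\Phi$. The bracket on
$\mathfrak g\cong\R^3$ is $\lambda$ times the cross product, for some
$\lambda>0$. So the two negative terms add up to
$-\lambda^2\abs\Phi^2\tau^2$. Moreover
$\langle[\xi_1,\xi_2],\xi_3\rangle=\lambda\det(\xi_1,\xi_2,\xi_3)$. In an
orthonormal basis containing $\Phi/\abs\Phi$, each term of this determinant
has two factors orthogonal to $\Phi$. Therefore
\[
 \Delta e\leqslant ce+\bigl(c\sqrt e-\lambda^2\abs\Phi^2\bigr)\tau^2 ,
\]
and we take $c_0=\lambda^2/c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ymh}]
Let $\mu$ be the weak limit of the $\mu_i$. Part (c') follows from
\eqref{eq:theta} and $\mu(X)\leqslant C$.

For (b'), let $x\in Z$. Along a subsequence there are zeros $p_i\to x$, and by
Proposition~\ref{prop:compactness} we may assume that they are the centres of
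a bubble $(a,\phi)$ of positive energy. By \eqref{eq:ball-energy},
$\mu(\overline{B_r(x)})\geqslant\En_{B_R}(a,\phi)$ for all $r,R>0$. Hence
$\mu(\{x\})>0$, that is, $x\in S$.

For (a'), let $x\in S$, write $e_i=e(A_i,\Phi_i)$, and put
\[
 W_i:=\bigl\{\sqrt{e_i}\geqslant c_0\abs{\Phi_i}^2\bigr\}.
\]
We claim that $\dist(x,W_i)\to0$. Otherwise some ball $B_{2r}(x)$, with
$2r\leqslant\rho_0$, misses $W_i$ along a subsequence. On this ball
$\Delta e_i\leqslant ce_i$, by Lemma~\ref{lem:bochner}. The mean value
inequality \cite[Theorem~9.20]{GT} then gives
\[
 \sup_{B_r(x)}m_i^{-1}e_i\leqslant c_r\,\mu_i(B_{2r}(x))\leqslant c_rC ,
\]
with $c_r$ independent of $i$. So $\mu$ has bounded density near $x$,
contradicting $\mu(\{x\})>0$.

Choose $p_i\in W_i$ with $p_i\to x$. By Proposition~\ref{prop:compactness}, a
subsequence has a mass one bubble $(a,\phi)$ with these centres. The
inequality defining $W_i$ is invariant under the rescaling, so
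$e(a,\phi)(0)^{1/2}\geqslant c_0\abs{\phi(0)}^2$. A mass one pair of zero
energy has $e\equiv0$ and $\abs\phi\equiv1$, which violates this inequality.
Thus the bubble has positive energy.
\end{proof}

%===============================================================================
\end{document}
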